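\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{indentfirst}
\usepackage{hyperref}

\def\psl{\mathrm{PSL}(2,\mathbb{R})}
\def\pgl{\mathrm{PGL}(2,\mathbb{R})}
\def\SL{\mathrm{SL}(2,\mathbb{R})}
\def\fund{\pi_1(\Sigma)}
\def\Hom{\mathrm{Hom}\big(\fund,\psl\big)}
\def\mcg{\mathrm{Mod}(\Sigma)}
\def\M{\mathcal{M}}
\def\Mbar{\overline{\mathcal{M}}}
\def\T{\mathcal{T}}
\def\Hor{\mathcal{H}}
\def\NP{\mathrm{NP}}
\def\tr{\mathrm{tr}}
\def\RR{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{On the horocycle dynamics of totally hyperbolic type-preserving representations}}
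\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every punctured surface $\Sigma=\Sigma_{g,p}$ with $\chi(\Sigma)\leqslant -2$, Ryu found $2p$ components of the relative $\psl$-character variety in which almost every representation is totally hyperbolic and none is Fuchsian. We determine the action of the mapping class group on these components. Each of them is equivariantly homeomorphic to the bundle of horocycles over the Teichm\"uller space of $\Sigma_{g,p-1}$, and the Goldman measure corresponds to the product of the Weil--Petersson and Lebesgue measures. This gives all the orbit closures, all the ergodic invariant Radon measures, and the ergodic decomposition, whose components are indexed by the moduli space of $\Sigma_{g,p-1}$. Every continuous function on this moduli space gives an invariant function, whereas every locally Lipschitz invariant function is constant.
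\end{abstract}

\section{Introduction}\label{intro}

Let $\Sigma=\Sigma_{g,p}$ be a connected oriented surface of genus $g$ with $p\geqslant 1$ punctures, and assume that $\chi(\Sigma)\leqslant -2$. A representation $\phi:\fund\to\psl$ is \emph{type-preserving} if the loop around each puncture has parabolic image. Such a representation has a relative Euler class $e(\phi)\in\mathbb Z$, and a sign $s(\phi)\in\{\pm1\}^p$ which records the conjugacy classes of the $p$ parabolic elements. We write $\M^s_n(\Sigma)$ for the space of conjugacy classes with relative Euler class $n$ and sign $s$, and $p_\pm(s)$ for the number of entries of $s$ equal to $\pm1$. By a theorem of Ryu and Yang \cite{RY}, the non-empty spaces $\M^s_n(\Sigma)$ are the connected components of the relative character variety. The pure mapping class group $\mcg$ acts on each of them and preserves the measure defined by the Goldman symplectic form \cite{goldman_measure}. The two components with $|n|=-\chi(\Sigma)$ consist of Fuchsian representations, and the action on them is properly discontinuous. The study of the other components has been organized around the following property.

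\begin{definition}
A representation is \emph{totally hyperbolic} if every essential non-peripheral simple closed curve has hyperbolic image.
\end{definition}

Bowditch \cite[Question C]{bowditch} asked whether this property characterizes the Fuchsian representations, and Goldman \cite{goldman_conjecture} conjectured, for closed surfaces, that the action on the non-Fuchsian components is ergodic. March\'e and Wolff \cite{MW,MW2} related the two problems and treated the closed surface of genus two. In higher genus, ergodicity was recently proved by Lin \cite{Lin} for Euler class zero and by Wan \cite{Wan} for small non-zero Euler classes. For punctured surfaces of genus at least two, Joshi and Ryu \cite{JR} showed that an affirmative answer to Bowditch's question implies ergodicity on the components with $\chi(\Sigma)+p_+(s)<n<-\chi(\Sigma)-p_-(s)$. The passage from Bowditch's question to ergodicity rests on Dehn twists about curves with elliptic image.

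On some components there are no such curves. Yang \cite{yang} discovered this for $\Sigma_{0,4}$, and Ryu \cite{Ryu} proved for every $\Sigma$ that almost every point of $\M^s_n(\Sigma)$ is totally hyperbolic if
$$n=-\chi(\Sigma)-1\ \text{ and }\ p_-(s)=1,\qquad\text{or}\qquad n=\chi(\Sigma)+1\ \text{ and }\ p_+(s)=1.$$
We call these $2p$ components \emph{exceptional}. For $\Sigma_{0,4}$, Yang showed that the action on them is nevertheless ergodic. For the other surfaces, the following problem is raised in \cite{Ryu} and left open in \cite{JR}.

\begin{question}
How does $\mcg$ act on the exceptional components?
\end{question}

We answer this question by identifying the action with a classical one. After relabeling the punctures and conjugating by an element of $\pgl$, it is enough to consider
$$\M\doteq\M^s_n(\Sigma),\qquad n=-\chi(\Sigma)-1,\qquad s=(+1,\dots,+1,-1).$$
Let $S\cong\Sigma_{g,p-1}$ be obtained by filling the negative puncture with a point $o$, and let $\Gamma=\pi_1(S,o)$. Let $\T$ be the Teichm\"uller space of finite-area hyperbolic structures on $S$. The space $V=(\RR^2\setminus\{0\})/\pm1$ is the space of horocycles of $\mathbb H^2$. We define the \emph{horocycle bundle} over $\T$ by
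$$\Hor\doteq\big\{(\rho,v)\ \big|\ \rho:\Gamma\to\psl\text{ is the holonomy of a point of }\T,\ v\in V\big\}\big/\psl .$$
A mapping class $f\in\mcg$ induces an automorphism $f_*$ of $\Gamma$, and acts on $\Hor$ by $(\rho,v)\mapsto(\rho\circ f_*^{-1},v)$. This action preserves the product of the Weil--Petersson measure on $\T$ and the Lebesgue measure on $V$.

\begin{theorem}\label{thm_main}
Let $\Sigma=\Sigma_{g,p}$ with $\chi(\Sigma)\leqslant-2$ and $p\geqslant1$. There is a $\mcg$-equivariant homeomorphism
$$\Psi:\Hor\to\M .$$
It carries the product of the Weil--Petersson and Lebesgue measures to a constant multiple of the Goldman measure.
\end{theorem}

Thus each $\phi\in\M$ determines a hyperbolic surface $\Pi(\phi)\in\T$ together with a horocycle on it. The theorems of Hedlund, Furstenberg and Dani on horocycle flows now apply to $\M$.

\begin{corollary}\label{cor_dynamics}
For $X\in\T$, let $\M_X=\Pi^{-1}\big(\mathrm{Mod}(S)\cdot X\big)$, and let $\mu_X$ be the sum of the Lebesgue measures on the fibers of $\Pi$ contained in $\M_X$.
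\begin{enumerate}[(1)]
\item If the horocycle of $\phi\in\M$ is closed, then the $\mcg$-orbit of $\phi$ is closed and discrete. Otherwise its closure is $\M_{\Pi(\phi)}$.
\item Up to a scalar, every ergodic $\mcg$-invariant Radon measure on $\M$ is either one of the $\mu_X$ or the counting measure on a discrete orbit.
\item The ergodic components of the Goldman measure are the $\mu_X$, where $X$ ranges over the moduli space of $S$ with its Weil--Petersson measure. In particular, the action is ergodic only when $\Sigma=\Sigma_{0,4}$.
\end{enumerate}
\end{corollary}

\begin{remark}
For $\Sigma_{0,4}$ the space $\T$ is a point, and we recover Yang's ergodicity theorem for these components. In this case $\M$ lies in the Cayley cubic, where the action is known to be linear in suitable explicit coordinates; see \cite{CL}. For the compact components of Deroin--Tholozan representations, orbit closures and invariant measures are studied in \cite{BFM,BM}.
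\end{remark}

The surface $\Pi(\phi)$ can be read off from the translation lengths $\ell_\phi$ of simple closed curves. This makes Ryu's theorem quantitative and identifies the null set that it leaves out.

\begin{theorem}\label{thm_length}
Let $\phi\in\M$ and $X=\Pi(\phi)$.
\begin{enumerate}[(1)]
\item For every essential non-peripheral simple closed curve $\alpha$ on $S$, we have $\ell_X(\alpha)=\inf\ell_\phi(\alpha')$, where $\alpha'$ ranges over the simple closed curves on $\Sigma$ that are isotopic to $\alpha$ in $S$.
\item The representation $\phi$ is totally hyperbolic if and only if its horocycle is not closed. In particular, if $p=1$, then every point of $\M$ is totally hyperbolic.
\end{enumerate}
\end{theorem}

Every continuous function on the moduli space of $S$ pulls back to a continuous invariant function on $\M$. The next result shows that these functions are far from algebraic. It also shows that $\Psi$ cannot be replaced by a diffeomorphism unless $\Sigma=\Sigma_{0,4}$.

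\begin{theorem}\label{thm_lipschitz}
Every locally Lipschitz $\mcg$-invariant function on $\M$ is constant.
\end{theorem}

The proof of Theorem \ref{thm_main} starts from the fact that $\T$ lies in the closure of $\M$, as the locus where the negative parabolic element becomes trivial. The point-pushing subgroup $\Gamma\subset\mcg$ fixes $\T$, and acts in the transverse directions through the Fuchsian groups. We construct $\Psi$ by linearizing this action, in the manner of Poincar\'e and Koenigs, along geodesic rays in $S$. To prove that $\Psi$ is bijective, we move the puncture across curves or arcs of $S$ so as to shorten them. The negative sign of the puncture forces this descent to have a single direction. The argument is in the spirit of Bowditch's directed tree \cite{bowditch} and Yang's trace reduction \cite{yang}. The idea of driving an orbit to a singular locus and studying the linearized action there appears in \cite{MW2}.

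\section{Preliminary}\label{prelim}

We use the same letter for a representation and its conjugacy class. Non-peripheral curves are always assumed to be essential.

\subsection{The exceptional components}

Write $\fund=\langle a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_p\mid[a_1,b_1]\cdots[a_g,b_g]c_1\cdots c_p\rangle$. We place the base point next to $o$, so that $c\doteq c_p$ is a small loop around $o$ and $\Gamma$ is the quotient of $\fund$ by $c$. A parabolic element is \emph{positive} if it is conjugate to $z\mapsto z+1$, and \emph{negative} if it is conjugate to $z\mapsto z-1$.

Suppose that no $\phi(c_i)$ is elliptic. Lift each $\phi(c_i)$ to the universal cover of $\psl$ so that its translation number is zero, and lift the other generators arbitrarily. The relator is then sent to a central element, whose translation number is $e(\phi)$. These lifts are continuous, so $e$ is locally constant, even where some $\phi(c_i)$ is trivial.

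We orient $\Sigma$ so that the $c_i$ run counterclockwise around the punctures. By a \emph{holonomy representation} we mean the holonomy of a hyperbolic structure, with cusps or geodesic boundary, whose developing map to the upper half-plane preserves orientation. These are the representations of relative Euler class $-\chi$, and their parabolic punctures are positive \cite{goldman,RY}.

\begin{theorem}\label{thm_known}
Let $\NP\subset\M$ consist of the representations that send no non-peripheral simple closed curve to a parabolic element or to the identity.
\begin{enumerate}[(1)]
\item {\rm\cite[Theorems 1.1 and 1.2]{RY}} The space $\M$ is connected.
\item {\rm\cite[Proposition 3.1 and Theorem 3.2]{Ryu}} The set $\NP$ has full measure, and its points are totally hyperbolic.
\item {\rm\cite[proof of Corollary 3.9]{Ryu}} If $\phi\in\NP$ and $P\subset\Sigma$ is any essential pair of pants having $o$ as a puncture, then $\phi$ restricts to a holonomy representation on each component of $\Sigma\setminus P$.
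\end{enumerate}
\end{theorem}

We will apply (3) in the following form.

\begin{lemma}\label{lem_graph}
Let $Z\subset\Sigma$ be a connected graph containing a simple closed curve that is non-peripheral in $S$. Suppose that the component $R$ of $S\setminus Z$ containing $o$ is not a disc. Then $Z$ lies in a subsurface $Y\subset\Sigma$, incompressible in $S$, on which every $\phi\in\NP$ is a holonomy representation.
\end{lemma}

\begin{proof}
If $R$ contains a puncture of $S$, let $P$ be a neighborhood of an arc in $R$ from $o$ to this puncture. Otherwise, take a simple closed curve through $o$ that is not contractible in $R$. It cannot bound a disc or a once-punctured disc in $S$, since such a disc would contain $Z$. Let $P$ be a thin neighborhood of this curve, with $o$ removed. In both cases Theorem \ref{thm_known}(3) applies.
\end{proof}

When $p=1$, it follows that the fixed points of the elements of $\pi_1(Y)$ are in the same cyclic order for $\phi$ as for a hyperbolic structure on $S$.

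Since $n=-\chi(S)$, we can regard $\T$ as a set of representations of $\fund$ of relative Euler class $n$ that kill $c$. Let $\Mbar=\M\cup\T$, as a subspace of $\Hom/\psl$. By the continuity of $e$, a limit $\phi$ of representations in $\Mbar$ lies in $\Mbar$ as long as $\phi(c_i)$ is non-trivial for all $i<p$.

All the representations in $\Mbar$ are Zariski dense. Hence the map
\begin{equation}\label{eq_submersion}
\big(\phi(a_1),\dots,\phi(b_g),\phi(c_1),\dots,\phi(c_{p-1})\big)\mapsto\phi(c),
\end{equation}
with $\phi(c_1),\dots,\phi(c_{p-1})$ constrained to be positive parabolic, is a submersion at these representations: the annihilator of the image of its differential is the Lie algebra of the centralizer (cf.\ \cite{goldman_measure}). In particular, $\M$ is a connected real analytic manifold of dimension $\dim\T+2$, and a non-zero analytic function on it vanishes only on a null set.

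\subsection{The horocycle bundle}

We identify $\Gamma$ with the kernel in the Birman exact sequence $1\to\Gamma\to\mcg\to\mathrm{Mod}(S)\to1$ \cite{FM}, in such a way that $\gamma_*$ is conjugation by $\gamma$.

Fix three elements of $\fund$ whose images under the representations in $\T$ are hyperbolic, with distinct attracting fixed points in counterclockwise order. A representation near $\T$ is \emph{normalized} if these points are $0,1,\infty$. Let $\rho_X$ be the normalized holonomy of $X\in\T$, and write $[X,v]\in\Hor$ for the class of $(\rho_X,\pm v)$. This identifies $\Hor$ with $\T\times V$, and
$$\gamma\cdot[X,v]=[X,\rho_X(\gamma)v]\qquad\text{for }\gamma\in\Gamma.$$
Let $[v]\in\partial\mathbb H^2$ be the line spanned by $v$. The horocycle of $[X,v]$ is closed exactly when $[v]$ is a parabolic fixed point of $\rho_X(\Gamma)$. Otherwise we call $[X,v]$ \emph{conical}. We need the following facts about horocycle flows, stated in their dual form.

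\begin{theorem}{\rm\cite{Hedlund,Furstenberg,Dani,DS}}\label{thm_horocycle}
Let $\Lambda\subset\psl$ be a lattice. The orbit $\Lambda v\subset V$ is closed and discrete if $[v]$ is a parabolic fixed point of $\Lambda$, and is dense otherwise. Up to a scalar, the ergodic $\Lambda$-invariant Radon measures on $V$ are the Lebesgue measure and the counting measures on the discrete orbits.
\end{theorem}

\subsection{Coordinates near the Teichm\"uller space}\label{charts}

For $v,w\in\RR^2$, let $\langle v,w\rangle=\det(v,w)$, and define $U(v)\in\SL$ by
$$U(v)w=w-\langle v,w\rangle v .$$
Then $hU(v)h^{-1}=U(hv)$ for $h\in\SL$, and $U(1,0)$ acts by $z\mapsto z-1$. So each negative parabolic element is $\pm U(v)$, and each positive one is $\pm U(u)^{-1}$, for a non-zero vector that is unique up to sign. We call it the \emph{vector} of the parabolic element.

Let $N$ be the set of pairs $(\phi,v)$ such that $\phi$ is normalized and close to $\T$, $\phi(c_i)$ is positive parabolic for $i<p$, and $\phi(c)=\pm U(v)$, where $v=0$ is allowed. As \eqref{eq_submersion} is a submersion, $N$ is a smooth manifold, and $v:N\to\RR^2$ is a submersion with zero set $\T$. The quotient of $N$ by $v\mapsto-v$ is a neighborhood of $\T$ in $\Mbar$.

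Extend local coordinates on $\T$ to smooth functions of $\phi$. Together with $v$ they form a chart of $N$, whose points we denote by $(X,v)$. For $\phi\in\M$, an equation such as $\phi=(X,v)+O(|v|^2)$ means that it holds for one of the two lifts of $\phi$ to the chart.

A mapping class $f$ is represented by an automorphism $f_*$ of $\fund$ that fixes $c$. Near a point of $\T$ it lifts to the smooth map $(\phi,v)\mapsto\big(h(\phi\circ f_*^{-1})h^{-1},hv\big)$ of $N$, where $h=h(\phi)\in\SL$ is the normalizing matrix. The lift is unique up to the sign of $h$. Since $\phi$ is an even function of $v$ in the chart, for fixed $f$ and $X$ and for $w\to0$ we have
\begin{equation}\label{eq_linear}
f\big((X,w)+O(|w|^2)\big)=(X',w')+O(|w'|^2),\qquad\text{where }[X',w']=f\cdot[X,w].
\end{equation}
An element $\gamma\in\Gamma$ fixes $(X,0)$, and its derivative there is $\mathrm{Id}\oplus\pm\rho_X(\gamma)$.

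\subsection{Point-pushing along simple loops}\label{pushing}

We first push $o$ around another puncture. Let $\beta$ be a simple arc from $o$ to a puncture of $S$. Let $b\in\fund$ be the corresponding loop around that puncture, so that $bc$ bounds a twice-punctured disc around $\beta$. Let $u$ and $v$ be the vectors of $\phi(b)$ and $\phi(c)$, and put $\theta=\langle u,v\rangle$ and $D=U(u)^{-1}U(v)$. A computation gives
\begin{equation}\label{eq_D}
\tr(D)=2+\theta^2,\qquad (Du,Dv)=(u,v)\begin{bmatrix}1+\theta^2&\theta\\ \theta&1\end{bmatrix}.
\end{equation}
The matrix is positive definite, so it equals $\exp(\theta B(\theta))$ with $B$ analytic and $B(0)=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$. For $\tau\in\RR$, let $G_\tau$ be the operation that replaces $(u,v)$ by $(u,v)\exp(\tau B(\theta))$ and keeps $\phi$ on the complement of the disc. If $\theta\neq0$, it applies $D^{\tau/\theta}$ to $u$ and $v$, so it does not change $D$. By continuity the same holds for $\theta=0$, and so $G_\tau(\phi)$ is a representation. The element $b\in\Gamma$ is a Dehn twist about the boundary of the disc, and therefore
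\begin{equation}\label{eq_cusp_push}
b^k\cdot\phi=G_{k\theta}(\phi)\qquad\text{for }k\in\mathbb Z.
\end{equation}
For $X\in\T$, let $u_X$ be the vector of $\rho_X(b)$. If $t\neq0$, then $G_t(X)$ lies in $\M$, and its vectors are $(u,v)=(u_X\cosh t,\ u_X\sinh t)$.

Next, let $a\in\fund$ be a simple loop, non-peripheral in $S$, that passes with $o$ on its left. Then $a'=c^{-1}a$ passes with $o$ on its right, and $a$ and $a'$ bound a punctured annulus $P$. Put $A=\phi(a)$ and $A'=\phi(a')$. The element $a\in\Gamma$ is a product of opposite Dehn twists about $a$ and $a'$ \cite[Section 4.2]{FM}. So $a^{-k}\cdot\phi$ is obtained from $\phi$ by regluing $P$ to its complement, with the following effect:
\begin{equation}\label{eq_curve_push}
\parbox{0.82\textwidth}{the factor $A^{-k}(A')^{k}$ is inserted each time a loop crosses $P$ from the side of $a$ to the side of $a'$; and the vector of $c$, seen from the side of $a$, becomes $A^{-k}v$.}
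\end{equation}

\subsection{The $\lambda$-lengths}

Let $\phi$ be type-preserving. An arc between punctures of $\Sigma$ determines two parabolic elements, up to simultaneous conjugation. Its \emph{$\lambda$-length} is $|\langle u,u'\rangle|$, where $u$ and $u'$ are their vectors. Consider an ideal triangulation of $\Sigma$ whose edges have non-zero $\lambda$-lengths. Each of its $-2\chi(\Sigma)$ triangles then determines three distinct points of $\partial\mathbb H^2$. We set $\epsilon=+1$ if their cyclic order agrees with the orientation of the triangle, and $\epsilon=-1$ otherwise. Kashaev's formulas \cite{kashaev} (see also \cite{yang}) state that
\begin{equation}\label{eq_kashaev}
e(\phi)=\frac12\sum_{\text{triangles}}\epsilon,\qquad\qquad s_i=\sum_{\text{corners at the }i\text{-th puncture}}\epsilon\,\frac{\lambda_0}{\lambda_1\lambda_2},
\end{equation}
where $\lambda_0$ belongs to the side opposite the corner and $\lambda_1,\lambda_2$ to the adjacent sides. To see the normalization in the second formula, let the vector of the puncture be $(1,0)$. The summands are then the signed widths of consecutive triangles at $\infty$, and the holonomy is $z\mapsto z+s_i$.

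\section{Proof of the main results}\label{results}

Theorem \ref{thm_main} is the combination of the following three propositions.

\begin{proposition}\label{prop_exist}
There is a continuous $\mcg$-equivariant map $\Psi:\Hor\to\M$ with the following properties, where the estimates are locally uniform in $X$.
\begin{enumerate}[(1)]
\item $\Psi[X,v]=(X,v)+O(|v|^2)$ as $v\to0$.
\item For small $v\neq 0$, the point $(X,v)$ equals $\Psi[X',v']$ for some $(X',v')=(X,v)+O(|v|^2)$.
\item For every simple arc from $o$ to a puncture of $S$ and every $t>0$, we have $\Psi[X,tu_X]=G_t(X)$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop_homeo}
The map $\Psi$ is a homeomorphism.
\end{proposition}

\begin{proposition}\label{prop_measure}
The pullback of the Goldman measure by $\Psi$ is a constant multiple of the product of the Weil--Petersson and Lebesgue measures.
\end{proposition}

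Proposition \ref{prop_exist} is proved in Subsection \ref{proof_exist}. Subsection \ref{descending} sets up the descent, which gives Proposition \ref{prop_homeo} in Subsection \ref{proof_homeo}. The remaining results are proved in Subsections \ref{proof_measure}--\ref{proof_lipschitz}.

\subsection{Proof of Proposition \ref{prop_exist}: linearization along the Teichm\"uller space}\label{proof_exist}

We begin with a linearization lemma for a sequence of maps.

\begin{lemma}\label{lem_koenigs}
For each $K\geqslant1$ there are $\varepsilon,C>0$ with the following property. For $j\geqslant1$, let $f_j$ be a smooth map fixing the origin of a Euclidean space, with derivative $L_j$ there. Suppose that $f_j$ is defined on the ball of radius $1/(K\|L_j\|)$, and that $\|D^2f_j\|\leqslant K\|L_j\|^2$ on this ball. Let $w_0,w_1,\dots$ be non-zero vectors with $|w_0|\leqslant\varepsilon$, $w_{j-1}=L_jw_j$, and
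\begin{equation}\label{eq_hyp}
\|L_{i+1}\cdots L_j\|\leqslant K\frac{|w_i|}{|w_j|}\quad(i\leqslant j),\qquad\qquad\sum_{j\geqslant i}|w_j|\leqslant K|w_i| .
\end{equation}
Then there are points $z_j$ with $z_{j-1}=f_j(z_j)$ and $|z_j-w_j|\leqslant C|w_j|^2$. Moreover, if $|y-w_m|\leqslant\varepsilon|w_m|$, then $f_1\circ\dots\circ f_m(y)$ is defined, and
\begin{equation}\label{eq_stable}
|f_1\circ\dots\circ f_m(y)-z_0|\leqslant C\,\frac{|w_0|}{|w_m|}\,|y-z_m| .
\end{equation}
\end{lemma}

\begin{proof}
Write $f_j=L_j+R_j$. For small $\varepsilon$, the ball of radius $2|w_j|$ lies in the domain of $f_j$. On this ball $|R_j|\leqslant2K^3|w_{j-1}|^2$ and $\|DR_j\|\leqslant2K^3|w_{j-1}|^2/|w_j|$. Start from $y_m$ with $|y_m-w_m|\leqslant\varepsilon|w_m|$, and put $y_{j-1}=f_j(y_j)$. Then
$$y_i=L_{i+1}\cdots L_my_m+\sum_{j=i+1}^mL_{i+1}\cdots L_{j-1}R_j(y_j).$$
If $|y_j|\leqslant2|w_j|$ for $j>i$, this gives
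$$\frac{|y_i-w_i|}{|w_i|}\leqslant K\frac{|y_m-w_m|}{|w_m|}+2K^5|w_i| ,$$
which is at most $1$ for small $\varepsilon$. By downward induction, all the $y_i$ are defined and satisfy this bound.

For two such sequences, the numbers $e_i=|y_i-y_i'|/|w_i|$ satisfy
$$e_i\leqslant Ke_m+2K^4\sum_{j=i+1}^m|w_{j-1}|e_j .$$
Hence $\max_ie_i\leqslant2Ke_m$ when $4K^5\varepsilon\leqslant1$. The sequences started at $w_m$ and at $w_{m'}$, with $m'>m$, have $e_m\leqslant2K^5|w_m|$, which tends to $0$. So these sequences converge to a sequence $(z_j)$ with the required properties. The bound on $e_0$ gives \eqref{eq_stable}.
\end{proof}

Let $[X,v]$ be conical, and let $r:[0,\infty)\to\mathbb H^2$ be the unit speed ray from $\mathbf i=\sqrt{-1}$ to $[v]$. We say that a sequence $\gamma_j\to\infty$ in $\Gamma$ \emph{follows} $[X,v]$ if the points $\rho_X(\gamma_j)\mathbf i$ stay at bounded distance from $r$.

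\begin{lemma}\label{lem_coding}
Let $\mathcal B\subset\T$ be a compact set contained in a chart. There is a $K$ such that every conical $[X,v]$ with $X\in\mathcal B$ is followed by a sequence $1=\gamma_0,\gamma_1,\dots$ with the following properties.
\begin{enumerate}[(1)]
\item Center the chart at $(X,0)$. Then lifts $f_j$ of $\gamma_{j-1}^{-1}\gamma_j$ and the vectors $w_j=\pm\rho_X(\gamma_j)^{-1}v$, with suitable signs, satisfy all the hypotheses of Lemma \ref{lem_koenigs} except possibly $|w_0|\leqslant\varepsilon$.
\item Every sequence that follows $[X,v]$ has the form $\gamma_{m(j)}\delta_j$, with the $\delta_j$ in a finite set.
\end{enumerate}
\end{lemma}

\begin{proof}
All constants below depend only on $\mathcal B$. Choose a small constant such that the cusp neighborhoods with this boundary length are disjoint and miss the image of $\mathbf i$, for all $X\in\mathcal B$. They lift to a family of open horoballs, which is empty if $p=1$. Every point outside these horoballs is within a distance $R$ of the orbit of $\mathbf i$.

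Put $t_0=0$, and let $t_j$ be the first time $t\geqslant t_{j-1}+1$ at which $r(t)$ is outside the horoballs. This time exists because $[X,v]$ is conical. Choose $\gamma_j$ with $d(\rho_X(\gamma_j)\mathbf i,r(t_j))\leqslant R$. For $h\in\SL$ we have $\|h\|=e^{d(\mathbf i,h\mathbf i)/2}$, and $\log(|h^{-1}v|^2/|v|^2)$ is the Busemann function of $r$ at $h\mathbf i$. Hence
$$|w_j|\asymp e^{-t_j/2}|v|\qquad\text{and}\qquad\|\rho_X(\gamma_i^{-1}\gamma_j)\|\asymp e^{(t_j-t_i)/2}\quad(i\leqslant j),$$
which gives \eqref{eq_hyp}. A point of $r$ at bounded depth in a horoball is a bounded time away from entering or leaving it. So a point of $r$ at bounded distance from the orbit of $\mathbf i$ is at bounded distance from some $r(t_m)$. This proves (2).

It remains to bound the maps $f_j$. Two consecutive points $\rho_X(\gamma_j)\mathbf i$ are either within $2R+1$ of each other, or both within $R+1$ of the same horoball. Choose one arc, and hence one element $b$ as in Subsection \ref{pushing}, for each puncture of $S$. Then there is a finite set $F\subset\Gamma$ such that each $\gamma_{j-1}^{-1}\gamma_j$ lies in $F$ or in one of the sets $Fb^kF$.

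The bounds are clear for the elements of $F$. By \eqref{eq_cusp_push}, $b^k$ acts by $z\mapsto G_{k\theta(z)}(z)$. Here $G_\tau(z)$ is smooth in $(\tau,z)$ for small $\tau$, and $\theta$ is smooth and vanishes on $\T$. So $b^k$ is defined on a ball of radius comparable to $(1+|k|)^{-1}$, where its first and second derivatives are $O(1+|k|)$ and $O(1+k^2)$. These bounds survive composition with elements of $F$. Finally, $\|\rho_X(\gamma)\|\asymp1+|k|$ for $\gamma\in Fb^kF$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_exist}]
Let $[X,v]$ be conical. We claim that there is a unique $\phi\in\M$ such that
\begin{equation}\label{eq_def}
\gamma_j^{-1}\cdot\phi=(X,w_j)+O(|w_j|^2),\qquad w_j=\rho_X(\gamma_j)^{-1}v,
\end{equation}
for every sequence $\gamma_j$ that follows $[X,v]$. By Lemma \ref{lem_coding}(2) and \eqref{eq_linear}, it suffices to consider the sequence of Lemma \ref{lem_coding}. Apply Lemma \ref{lem_koenigs} from an index $i$ with $w_i$ very small. Then $z_i\notin\T$, and $\phi=\gamma_i\cdot z_i$ satisfies \eqref{eq_def}. Uniqueness follows from \eqref{eq_stable} by letting $m\to\infty$.

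We define $\Psi[X,v]=\phi$. When $v$ is small we can take $i=0$, so (1) holds at the conical points. If $f\in\mcg$, then the sequences following $f\cdot[X,v]$ are the $f\gamma_jf^{-1}$, where $\gamma_j$ follows $[X,v]$. Thus \eqref{eq_linear} and \eqref{eq_def} show that $\Psi$ is equivariant.

The conical points are dense in $\Hor$. To obtain a continuous map on $\Hor$, it suffices to show that $\Psi[X_k,v_k]$ has a limit depending only on $[X,v]$ whenever conical points $[X_k,v_k]$ converge to $[X,v]$.

Suppose first that $[X,v]$ is conical. By equivariance we may assume that $v$ is small. Fix $m$. By (1), the point $\gamma_m^{-1}\cdot\Psi[X_k,v_k]=\Psi[X_k,\rho_{X_k}(\gamma_m)^{-1}v_k]$ is within $O(|w_m|^2)$ of $z_m$ for large $k$. By \eqref{eq_stable}, $\Psi[X_k,v_k]$ is then within $O(|w_m|)$ of $\Psi[X,v]$. As $m$ can be taken arbitrarily large, the limit is $\Psi[X,v]$.

Otherwise $v=tu_X$, with $t>0$, for some simple arc from $o$ to a puncture. Indeed, the images of finitely many arcs under point-pushing account for all the parabolic fixed points. Put $\theta_k=\langle u_{X_k},v_k\rangle$, which is non-zero and tends to $0$. Since $\rho_{X_k}(b)^{-m}v_k=v_k-m\theta_ku_{X_k}$, there are integers $m_k$ such that
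$$v_k'\doteq\rho_{X_k}(b)^{-m_k}v_k=O(|\theta_k|)\qquad\text{and}\qquad m_k\theta_k\to t .$$
By (1), the points $\phi_k=\Psi[X_k,v'_k]$ converge to $(X,0)$, and $\theta(\phi_k)=\theta_k+O(\theta_k^2)$. So \eqref{eq_cusp_push} gives
$$\Psi[X_k,v_k]=b^{m_k}\cdot\phi_k=G_{m_k\theta(\phi_k)}(\phi_k)\longrightarrow G_t(X).$$
Hence $\Psi$ extends continuously to $\Hor$ and satisfies (3). Equivariance and (1) persist by continuity.

By (1), near $\T$ the map $\Psi$ lifts to a continuous map $\widehat\Psi$ of the chart, equal to the identity on $\T$. Let $z=(X,v)$ with $v$ small. The map $y\mapsto z+y-\widehat\Psi(y)$ sends the closed ball of radius $|v|$ about $z$ into a ball of radius $O(|v|^2)$ about $z$. Brouwer's fixed point theorem gives (2).
\end{proof}

\subsection{The descending half-planes}\label{descending}

Fix a reference hyperbolic structure on $S$, with universal cover $\widetilde S$ and a lift $\tilde o$ of $o$. For $[X,v]\in\Hor$, let $\xi[X,v]\in\partial\widetilde S$ be the point corresponding to $[v]$ under the $\rho_X$-equivariant identification of the circles at infinity. The map $\xi$ is continuous.

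Let $y\in\widetilde S$, with image $\bar y\in S$. Dragging $o$ along the image of a path from $\tilde o$ to $y$ gives a homeomorphism $\Sigma\to S\setminus\{\bar y\}$, whose isotopy class depends only on $y$. It turns $\phi$ into a representation of $\pi_1(S\setminus\{\bar y\})$, which we call $\phi$ \emph{seen from} $y$. Note that $\phi$ seen from $\gamma y$ is $\gamma^{-1}\cdot\phi$ seen from $y$.

Let $\alpha\subset S$ be a simple closed geodesic, or a simple geodesic with both ends at punctures. Its lifts to $\widetilde S$ are called \emph{walls}. For $y$ not on these walls, let $m_\alpha(\phi,y)$ be the absolute value of the trace of $\alpha$ in the first case, and the $\lambda$-length of $\alpha$ in the second, for $\phi$ seen from $y$. This function of $y$ is constant on each component of the complement of the lifts of $\alpha$.

\begin{definition}
Let $H\subset\widetilde S$ be an open half-plane bounded by a lift $W$ of $\alpha$. We say that $H$ is \emph{descending} for $\phi$ if $m_\alpha(\phi,y)$ strictly decreases when $y$ crosses $W$ into $H$. We say that $W$ is \emph{neutral} if $m_\alpha(\phi,y)$ does not change.
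\end{definition}

Take $y$ just outside $H$, and orient $W$ so that $y$ is on its left. Let $v$ be the vector of the puncture $\bar y$, and join $y$ to $W$ by a short path. Let $a^-,a^+\in\partial\mathbb H^2$ be the repelling and attracting fixed points of the holonomy of $\alpha$ if $\alpha$ is closed, and the parabolic fixed points at its initial and terminal ends otherwise. Let $I(H)$ be the open interval running counterclockwise from $a^-$ to $a^+$. A path that winds differently around $y$ changes $I(H)$ by a power of $U(v)$, which fixes $[v]$. In Lemmas \ref{lem_curve} and \ref{lem_arc} we prove the following criterion for the walls that we will use:
\begin{equation}\label{eq_criterion}
H\text{ is descending}\iff[v]\in I(H),\qquad\quad W\text{ is neutral}\iff[v]\in\{a^-,a^+\}.
\end{equation}
The points $a^\pm$ are fixed points of the images of certain elements of $\fund$ that depend only on $H$ and $y$. For $\phi\in\T$, the interval $I(H)$ corresponds to the open arc at infinity $\partial_\infty H$. So \eqref{eq_criterion} has the following consequence:
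\begin{equation}\label{eq_near}
\parbox{0.82\textwidth}{if $w_j\to0$ and $\xi[X,w_j]$ converges to a point of $\partial_\infty H$, then $H$ is descending for $\Psi[X,w_j]$ when $j$ is large.}
\end{equation}

\begin{lemma}\label{lem_curve}
Every $\phi\in\M$ is hyperbolic on every simple closed curve of $\Sigma$ that is non-peripheral in $S$. Moreover, \eqref{eq_criterion} holds when $\alpha$ is closed.
\end{lemma}

\begin{proof}
Given such a curve $\delta$, choose a curve $\delta'\subset\Sigma$ crossing it once or twice, so that a neighborhood of $\delta\cup\delta'$ is a one-holed torus or a four-holed sphere that is incompressible in $S$. By Lemma \ref{lem_graph} and the collar lemma, $\sinh(\ell_\phi(\delta)/2)\sinh(\ell_\phi(\delta')/2)\geqslant1$ on $\NP$. By continuity this holds on $\M$, so $\phi(\delta)$ is hyperbolic.

Now let $A\in\SL$ be the holonomy of $\alpha$ seen from $y$, with eigenvalues $\mu>1$ and $\mu^{-1}$. After $y$ crosses $W$, the holonomy is conjugate to $A'=U(v)^{-1}A$. The trace of $A'$ never vanishes on the connected space $\M$ and is positive near $\T$, so it is always positive. Conjugate so that $v=(1,0)$, that is, $[v]=\infty$. Then $\tr(A')=\tr(A)+A_{21}$. The entry $A_{21}$ vanishes exactly when $A$ fixes $\infty$. Otherwise $a^+-a^-=(\mu-\mu^{-1})/A_{21}$, so $A_{21}<0$ exactly when $a^+<a^-$. This is the condition $\infty\in I(H)$.
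\end{proof}

We now choose a finite family $\mathcal A$ of geodesics on $S$.
\begin{itemize}
\item If $p\geqslant2$, let $\mathcal A$ be the set of edges of an ideal triangulation of $S$.
\item If $p=1$, let $\mathcal A$ be a chain $\alpha_1,\dots,\alpha_{2g}$ of simple closed curves, in which consecutive curves meet once and the others are disjoint. Its complement is a polygon with $8g-4$ sides. We choose the reference structure so that this polygon is regular and right-angled.
\end{itemize}
The lifts of $\mathcal A$ cut $\widetilde S$ into \emph{chambers}, and we assume that $\tilde o$ is inside one of them. A side of a chamber is \emph{descending} if the half-plane beyond it is. The non-negative function
$$E(\phi,y)=\sum_{\alpha\in\mathcal A}m_\alpha(\phi,y)$$
is constant on chambers, and strictly decreases when $y$ crosses a descending side.

Suppose first that $p\geqslant2$. For an ideal vertex $q$ of the tiling, let $x_q=x_q(\phi)$ be the $\lambda$-length of the segment from $y$ to $q$, for $\phi$ seen from a point $y$ of any chamber with vertex $q$. It does not depend on the chamber, since moving $y$ across a wall ending at $q$ carries one such segment to another. Every simple arc from $o$ to a puncture of $S$ arises in this way, as one sees by dragging $o$ along it.

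\begin{lemma}\label{lem_arc}
Let $p\geqslant2$ and $\phi\in\M$.
\begin{enumerate}[(1)]
\item Let $W$ be a lift of $\alpha\in\mathcal A$ with endpoints $q$ and $q'$. The values of $m_\alpha$ on the two sides of $W$ are $\lambda$ and $\lambda^*=\lambda+x_qx_{q'}$, where $\lambda\geqslant1$ and $\max(x_q^2,x_{q'}^2)<\lambda\lambda^*$. Moreover, \eqref{eq_criterion} holds.
\item Consider a chamber whose vertices have values $x_1,x_2,x_3$ and whose opposite sides have $\lambda$-lengths $\lambda_1,\lambda_2,\lambda_3$. It has at most one descending side, and exactly one if $x_1x_2x_3\neq0$. If the third side is descending, then
$$(\lambda_3-x_1x_2)\,x_3=\lambda_1x_1+\lambda_2x_2 .$$
\end{enumerate}
\end{lemma}

\begin{proof}
The squares of all the $\lambda$-lengths involved are analytic on $\M$, and none vanishes identically near $\T$. So they are all non-zero on a dense set, and we first take $\phi$ in this set. Since $e(\phi)=-\chi(\Sigma)-1$, formulas \eqref{eq_kashaev} show that a triangulation by these arcs has exactly one negative triangle, and that this triangle has a vertex at the negative puncture.

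For (1), replace $\alpha$ by a bigon containing the negative puncture, and join this puncture to the two vertices of the bigon. Let $\lambda$ and $\lambda^*$ belong to the sides of the bigon in its positive and negative triangle, respectively. At the negative puncture, \eqref{eq_kashaev} reads $\lambda^*-\lambda=x_qx_{q'}$. So $H$ is descending exactly when the triangle facing $H$ is negative. This triangle has vertices $([v],a^-,a^+)$, which gives \eqref{eq_criterion}.

The two corners of the bigon at $q$ together contribute
$$\frac{x_{q'}}{x_q\lambda}-\frac{x_{q'}}{x_q\lambda^*}=\frac{x_{q'}^2}{\lambda\lambda^*}$$
to \eqref{eq_kashaev}, and similarly at $q'$. All triangles outside the bigon are positive. Thus, at each puncture of $S$, formula \eqref{eq_kashaev} expresses $1$ as a sum of positive terms. In a triangle, the product of the terms at the two ends of a side is the inverse square of its $\lambda$-length. Hence $\lambda\geqslant1$.

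For (2), join the negative puncture to the three vertices of the chamber. Exactly one of the three new triangles is negative, so exactly one side is descending. If it is the third, then \eqref{eq_kashaev} gives
$$\frac{\lambda_1}{x_2x_3}+\frac{\lambda_2}{x_1x_3}-\frac{\lambda_3}{x_1x_2}=-1,$$
which is the stated identity.

Now let $\phi$ be arbitrary. The inequality $\lambda\geqslant1$, the identities in the statement, and the sums at the punctures of $S$ persist by continuity. The triangles outside the bigon still contribute positive terms to these sums, so $x_q^2,x_{q'}^2<\lambda\lambda^*$. Finally, a wall is neutral exactly when $x_qx_{q'}=0$, which means that $[v]\in\{a^-,a^+\}$. For any other wall, the descending side and the position of $[v]$ relative to $I(H)$ are locally constant in $\phi$. The remaining assertions follow by density.
\end{proof}

\begin{lemma}\label{lem_polygon}
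Let $p=1$ and $\phi\in\M$. Every chamber has a descending side, and any two descending sides of a chamber are adjacent.
\end{lemma}

\begin{proof}
Put $y$ in the chamber, and orient its $k=8g-4$ sides counterclockwise. Let $A_1,A_2,\dots$ be the holonomies of the successive sides, based by paths that turn counterclockwise around the puncture. Then $A_{j+k}=U(v)A_jU(v)^{-1}$. Let $a_j^\pm$ and $I_j$ be the corresponding points and intervals.

Two consecutive sides lie on curves $\alpha_i,\alpha_{i+1}$ whose union is a spine of a one-holed torus. For $\phi\in\NP$, Lemma \ref{lem_graph} gives $\tr[A_j,A_{j+1}]\leqslant-2$, and shows that the fixed points are ordered as in $\widetilde S$. In particular,
$$a^-_{j+1}\in I_j .$$
The trace inequality extends to all of $\M$, and it implies that the two axes cross \cite[Lemma 3.4.5]{goldman_torus}. So by continuity $a^-_{j+1}\in I_j$ for every $\phi\in\M$.

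Conjugate so that $U(v)$ is $z\mapsto z-1$. If no side were descending, then every $I_j=(a_j^-,a_j^+)$ would lie in $\RR$, and $a_2^-<a_3^-<\dots<a^-_{k+2}$ would be real numbers. This contradicts $a^-_{k+2}=a_2^--1$.

Being descending is an open condition, so for the second assertion we may assume that $\phi\in\NP$. Take two non-adjacent sides, lying on $\alpha_i$ and $\alpha_j$, where $i=j$ is allowed. Join generic interior points of these sides by a segment $\beta$ in the chamber. The surface $S\setminus(\alpha_i\cup\alpha_j)$ is connected, with Euler characteristic at most $3-2g\leqslant-1$. Hence, after cutting along $\beta$, the component on at least one side of $\beta$ is not a disc. Place $y$ on that side, and apply Lemma \ref{lem_graph} to $\alpha_i\cup\alpha_j\cup\beta$. The half-planes beyond the two sides are disjoint in $\widetilde S$, so the two intervals, based along $\beta$, are disjoint. They cannot both contain $[v]$.
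\end{proof}

\begin{lemma}\label{lem_fork}
For every $\phi\in\M$, any two descending half-planes bounded by lifts of $\mathcal A$ intersect.
\end{lemma}

\begin{proof}
By \eqref{eq_near} and analyticity, each wall is neutral only on a null set. Since being descending is an open condition, we may assume that no wall is neutral. Suppose that $H$ and $H'$ are disjoint and descending, and that the number of walls between them is minimal. If a wall lay between them, its descending side would be disjoint from $H$ or from $H'$, and would give a closer pair. So no wall separates $\partial H$ from $\partial H'$.

We claim that $\partial H$ and $\partial H'$ contain sides of a common chamber. This is clear for a tiling by ideal triangles. For the right-angled tiling, take a shortest chain of adjacent chambers from one with a side on $\partial H$ to one with a side on $\partial H'$, and suppose that it crosses a wall $W$. The reflection in $W$ preserves the tiling and every wall that meets $W$. If $W$ met $\partial H$ or $\partial H'$, or were crossed twice, then reflecting a part of the chain would shorten it. So $W$ separates $\partial H$ from $\partial H'$, which is impossible. This proves the claim.

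The common chamber has two descending sides that do not meet in $\widetilde S$. This contradicts Lemma \ref{lem_arc}(2) or Lemma \ref{lem_polygon}.
\end{proof}

\subsection{Proof of Proposition \ref{prop_homeo}: $\Psi$ is a homeomorphism}\label{proof_homeo}

In this subsection, all walls are lifts of $\mathcal A$. We need three more lemmas.

\begin{lemma}\label{lem_vertex}
Let $p\geqslant2$ and $\phi\in\M$. There is at most one vertex $q$ with $x_q=0$. We have $x_q=0$ if and only if $\phi=\Psi[X,v]$ for a point with $\xi[X,v]=q$, and this point is then unique.
\end{lemma}

\begin{proof}
The values at the two ends of a wall cannot both vanish, since its $\lambda$-length would then be zero. Suppose that $x_q=x_{q'}=0$ with $q\neq q'$. The first wall crossed by the geodesic from $q$ to $q'$ is the side opposite $q$ in a chamber. Its endpoints are adjacent to $q$, so it is not neutral. By the identity in Lemma \ref{lem_arc}(2), its descending half-plane is the one facing $q$. In the same way, the last wall has a descending half-plane facing $q'$. These half-planes are disjoint, which contradicts Lemma \ref{lem_fork}.

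If $\xi[X,v]=q$, then $x_q(\Psi[X,v])=0$ by Proposition \ref{prop_exist}(3). Conversely, let $x_q(\phi)=0$. The vectors at the two ends of the corresponding arc are $u$ and $\kappa u$, with $\kappa>0$. For a wall from $q$ to $q'$ we have $\lambda^*=\lambda$ and $x_{q'}=\kappa\lambda$, so $\kappa<1$ by Lemma \ref{lem_arc}(1). Write $\kappa=\tanh t$. Then $X=G_{-t}(\phi)$ has vectors $(u/\cosh t,0)$, so it lies in $\T$, and $\phi=G_t(X)=\Psi[X,tu_X]$. Both $t$ and $X$ are determined by $\phi$ and $q$.
\end{proof}

\begin{lemma}\label{lem_direction}
If $\xi[X,v]\in\partial_\infty H$, then the half-plane opposite to $H$ is not descending for $\Psi[X,v]$.
\end{lemma}

\begin{proof}
The conclusion is a closed condition, so we may assume that $\xi=\xi[X,v]$ is the attracting fixed point of a hyperbolic element $\gamma\in\Gamma$. The axis of $\gamma$ crosses some wall; let $H_0$ be the side of this wall facing $\xi$. By \eqref{eq_near}, $H_0$ is descending for $\gamma^{-j}\cdot\Psi[X,v]$ when $j$ is large. So $\gamma^jH_0$ is descending for $\Psi[X,v]$. Since $\gamma^jH_0\subset H$ for large $j$, Lemma \ref{lem_fork} finishes the proof.
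\end{proof}

\begin{lemma}\label{lem_proper}
If $p=1$, then $E(\cdot,\tilde o)$ is a proper function on $\Mbar$.
\end{lemma}

\begin{proof}
The chain is a spine of $\Sigma$. Take a path in it that visits the crossings in order, running along an arc of each of $\alpha_2,\dots,\alpha_{2g-1}$. Basing the curves along this path gives generators $d_1,\dots,d_{2g}$ of $\fund$.

Let $\phi\in\NP$. As in the proof of Lemma \ref{lem_polygon}, the axes of $\phi(d_i)$ and $\phi(d_{i+1})$ cross at a point $z_i$. The complement of $\alpha_{i-1}\cup\alpha_i\cup\alpha_{i+1}$ in $S$ is connected with Euler characteristic $4-2g\leqslant0$, so Lemma \ref{lem_graph} applies to this graph. Hence, as in $\widetilde S$, the axis of $\phi(d_{i+1})$ lies between the axis of $\phi(d_{i-1})$ and its image under $\phi(d_i)$ or $\phi(d_i)^{-1}$. This gives $d(z_{i-1},z_i)\leqslant\ell_\phi(d_i)$.

Thus a bound on $E$ bounds the displacement of $z_1$ by every generator, and confines $\phi$, up to conjugation, to a compact subset of $\Hom$. The lemma follows, because $\NP$ is dense in $\Mbar$ and $\Mbar$ is closed when $p=1$.
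\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_homeo}]
We first prove that $\Psi$ is injective. Let $\phi=\Psi[X,v]=\Psi[X',v']$, and let $\xi$ and $\xi'$ be the corresponding points of $\partial\widetilde S$. Suppose that $\xi\neq\xi'$. By Lemma \ref{lem_direction}, every wall separating $\xi$ from $\xi'$ is neutral.

If $p=1$, take a sequence $\gamma_j$ following $[X,v]$. After passing to a subsequence, $(\gamma_j^{-1}\xi,\gamma_j^{-1}\xi')$ converges to a pair of distinct points, and some wall $W$ separates these two points. For large $j$, the wall $\gamma_jW$ separates $\xi$ from $\xi'$, and it is not neutral by \eqref{eq_near}. This is a contradiction.

If $p\geqslant2$, then every neutral wall ends at the unique vertex $q$ with $x_q=0$. If $\xi$ were not a vertex, then there would be walls separating $\xi$ from $\xi'$ and shrinking to $\xi$, and they would have no common endpoint. So $\xi$ is a vertex, and so is $\xi'$. Then $x_\xi=x_{\xi'}=0$, which contradicts Lemma \ref{lem_vertex}.

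Hence $\xi=\xi'$. If this point is a vertex, then $[X,v]=[X',v']$ by Lemma \ref{lem_vertex}. Otherwise the same sequences follow $[X,v]$ and $[X',v']$, because the two marked surfaces are bi-Lipschitz equivalent. Then \eqref{eq_def} gives $X=\lim\gamma_j^{-1}\cdot\phi=X'$. So $v'$ is a multiple of $v$, and \eqref{eq_def} shows that $v'=\pm v$.

By invariance of domain, $\Psi$ is a homeomorphism onto an open invariant set $\Omega\subset\M$. By Proposition \ref{prop_exist}(2), $\Omega\cup\T$ is open in $\Mbar$. To prove that $\Psi$ is onto, it therefore suffices to show that the closure in $\Mbar$ of each orbit $\Gamma\cdot\phi$ meets $\Omega\cup\T$.

If $p=1$, then by Lemma \ref{lem_proper} the function $E(\cdot,\tilde o)$ attains its minimum on this closure at some point $\psi$. Suppose that $\psi\in\M$. The group $\Gamma$ acts transitively on the chambers, so Lemma \ref{lem_polygon} gives a $\gamma$ with $E(\gamma^{-1}\cdot\psi,\tilde o)=E(\psi,\gamma\tilde o)<E(\psi,\tilde o)$. This is impossible, and so $\psi\in\T$.

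Now let $p\geqslant2$. By Lemma \ref{lem_vertex} we may assume that no $x_q$ vanishes. Start at $\tilde o$, and leave each chamber through its descending side. We cross an infinite sequence of walls $W_j$, with endpoints $q_j$ and $q'_j$. Along the way each $m_\alpha$ is non-increasing, so it stays in a fixed interval $[1,R]$, and $x_{q_j},x_{q'_j}\leqslant R$ by Lemma \ref{lem_arc}(1). Crossing $W_j$ lowers $E$ by $x_{q_j}x_{q'_j}$, so these products tend to $0$.

Pass to a subsequence with $W_j=\gamma_jW$ for a fixed wall $W$, and consider $\gamma_j^{-1}\cdot\phi$ with the triangulation having a bigon at $W$. Conjugate so that the vectors at the ends of one side of the bigon are $(1,0)$ and $(0,\lambda)$. The identity
$$\langle u_1,u_2\rangle u_3+\langle u_2,u_3\rangle u_1+\langle u_3,u_1\rangle u_2=0$$
bounds the vector at the third vertex of a triangle in terms of the other two, when these span an edge of $\lambda$-length at least $1$. It bounds the vector $v$ inside a bigon in the same way, and crossing the bigon applies $U(v)^{\pm1}$ to one vertex. So the vector at each vertex in the universal cover of $\Sigma$ stays bounded. Each generator of $\fund$ carries the initial basis to a bounded basis, so a subsequence of $\gamma_j^{-1}\cdot\phi$ converges to a representation $\psi$.

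The vectors of $\psi$ at the punctures of $S$ are non-zero, because the $\lambda$-lengths are at least $1$. Hence $\psi\in\Mbar$. Either $\psi\in\T$, or $\psi\in\M$ and $x_q(\psi)=0$ for an endpoint $q$ of $W$. In the second case $\psi\in\Omega$ by Lemma \ref{lem_vertex}.
\end{proof}

We define $\Pi:\M\to\T$ by $\Pi(\Psi[X,v])=X$. Proposition \ref{prop_exist}(2) now says that
\begin{equation}\label{eq_inverse}
\Psi^{-1}(X,v)=[X',v']\qquad\text{with}\qquad(X',v')=(X,v)+O(|v|^2).
\end{equation}

\subsection{Proof of Proposition \ref{prop_measure} and Corollary \ref{cor_dynamics}}\label{proof_measure}

\begin{proof}[Proof of Proposition \ref{prop_measure}]
We first examine the Goldman form $\omega$ near $\T$. Represent two tangent vectors by cocycles $\zeta=\dot\phi\phi^{-1}$ and $\zeta'$, with $\zeta(c_i)=\mathrm{Ad}_{\phi(c_i)}Y_i-Y_i$ and $\zeta'(c_i)=\mathrm{Ad}_{\phi(c_i)}Y'_i-Y'_i$. By \cite[Section 8]{GHJW}, $\omega(\zeta,\zeta')$ is the sum of a cup product term, which is polynomial in the values of $\phi,\zeta,\zeta'$ on the generators, and a fixed non-zero multiple of
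$$\sum_{i=1}^p\Big(\tr\big(Y_i\zeta'(c_i)\big)-\tr\big(Y'_i\zeta(c_i)\big)\Big).$$
The cup product term and the summands with $i<p$ are smooth on $N$. For $i=p$, the variations of $v$ are $\dot v=-Y_pv$ and $\dot v'=-Y'_pv$. Differentiating $U(v)$ gives
$$\tr\big(Y_p\zeta'(c)\big)=-2\langle\dot v,\dot v'\rangle-\langle\dot v,v\rangle\langle\dot v',v\rangle,$$
so the last summand is $-4\langle\dot v,\dot v'\rangle$. Hence $\omega$ extends smoothly to $N$.

At a point of $\T$, the cocycles of the $v$-directions vanish, since $\phi$ is even in $v$. So there $\omega$ is the sum of the Goldman form of $S$ and a non-zero constant multiple of $dv_1\wedge dv_2$. The Goldman form of $S$ is a multiple of the Weil--Petersson form. Thus, in a chart, the Goldman measure $\mu$ has a continuous density with respect to $\mathrm{WP}\times\mathrm{Leb}$, equal along $\T$ to a constant $\kappa>0$.

The measure $\Psi^*\mu$ is a $\Gamma$-invariant Radon measure on $\T\times V$. It gives no mass to the non-conical points, since their images lie in the countably many null sets $\{x_q=0\}$. Disintegrate it over $\T$. By Theorem \ref{thm_horocycle}, almost every conditional measure is a multiple of the Lebesgue measure. Hence $\Psi^*\mu=\nu\times\mathrm{Leb}$ for a Radon measure $\nu$ on $\T$.

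Let $Q\subset\T$ be a coordinate box. By Proposition \ref{prop_exist}(1) and \eqref{eq_inverse}, the set $\Psi(Q\times\{|v|<r\})$ lies between the sets obtained by shrinking and by enlarging $Q\times\{|v|<r\}$ by $O(r^2)$. Take measures, divide by the area of $\{|v|<r\}$, and let $r\to0$. This gives $\nu(Q)=\kappa\,\mathrm{WP}(Q)$.
\end{proof}

This completes the proof of Theorem \ref{thm_main}.

\begin{proof}[Proof of Corollary \ref{cor_dynamics}]
We work in $\Hor$. The group $\mathrm{Mod}(S)$ acts properly discontinuously on $\T$. So the orbit of $X$ is closed and discrete, and the stabilizer of $X$ in $\mcg$ acts on the fiber $V$ through a lattice containing $\rho_X(\Gamma)$ with finite index. Now (1) follows from Theorem \ref{thm_horocycle}. An ergodic measure is concentrated over one point of the moduli space of $S$, and its restriction to a fiber is ergodic for the lattice. This gives (2), and shows that each $\mu_X$ is ergodic. Part (3) then follows from Proposition \ref{prop_measure}, since the moduli space of $S$ is a point only when $S=\Sigma_{0,3}$.
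\end{proof}

\subsection{Proof of Theorem \ref{thm_length}: lengths of simple closed curves}\label{proof_length}

\begin{proof}
For (1), we use the lifts of $\alpha$ as walls. Every curve $\alpha'$ in the statement is $\alpha$ seen from some $y\in\widetilde S$, since an isotopy from $\alpha'$ to $\alpha$ drags $o$ along a path. So we must show that $\inf_ym_\alpha(\phi,y)=|\tr\rho_X(\alpha)|$.

We claim that a half-plane $H$ is descending for $\Psi[X,v]$ whenever $\xi[X,v]\in\partial_\infty H$. The set of such $[X,v]$ is connected, and by \eqref{eq_near} it contains points for which $H$ is descending. It is therefore enough to show that if $\partial H$ is neutral for $\phi=\Psi[X,v]$, then $\xi[X,v]$ is an endpoint of $\partial H$.

Drag $o$ next to $\partial H$, and use the notation of \eqref{eq_curve_push}. By Lemma \ref{lem_curve}, we can conjugate so that $\phi(c)(z)=z-1$, $A(z)=\kappa z$ and $A'(z)=\kappa z+1$, where $\kappa\neq1$. Then
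$$A^{-k}(A')^k(z)=z+\frac{1-\kappa^{-k}}{\kappa-1}\qquad\text{and}\qquad A^{-k}\phi(c)A^k(z)=z-\kappa^{-k}.$$
Let $k\to\pm\infty$ so that $\kappa^{-k}\to0$. Then $a^{-k}\cdot\phi$ converges to a point of $\T$. By \eqref{eq_inverse}, $\rho_X(a)^{-k}v\to0$, so $[v]$ is a fixed point of $\rho_X(a)$. This proves the claim.

Let $\phi=\Psi[X,v]$. Suppose first that $\xi=\xi[X,v]$ is the attracting fixed point of an element $\gamma$ whose axis crosses a wall. Let $y_0$ be a point of this axis lying on no wall. By the claim, $m_\alpha(\phi,\cdot)$ is non-increasing along the ray from any $y$ to $\xi$. This ray is asymptotic to the axis, so for large $j$
$$m_\alpha(\phi,y)\geqslant m_\alpha(\phi,\gamma^jy_0)=m_\alpha(\gamma^{-j}\cdot\phi,y_0)\longrightarrow|\tr\rho_X(\alpha)| .$$
Such points $\xi$ are dense. By continuity, $m_\alpha(\phi,y)\geqslant|\tr\rho_X(\alpha)|$ for all $\phi$.

If $[X,v]$ is conical, then this bound is approached along any sequence that follows $[X,v]$. Otherwise $\phi=G_t(X)$ for some arc, and the bound is attained by a curve $\alpha'$ disjoint from that arc. This proves (1).

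For (2), by Lemma \ref{lem_curve} we only have to consider the curves that enclose $o$ and one other puncture. By \eqref{eq_D} their traces are the numbers $2+x_q^2$. By Lemma \ref{lem_vertex}, one of these equals $2$ if and only if $\Psi^{-1}(\phi)$ is not conical.
\end{proof}

\subsection{Proof of Theorem \ref{thm_lipschitz}: Lipschitz invariant functions}\label{proof_lipschitz}

\begin{proof}
Let $\Theta$ be a locally Lipschitz invariant function. Each fiber of $\Pi$ contains a dense $\Gamma$-orbit, so $\Theta=\vartheta\circ\Pi$ for a function $\vartheta$ on $\T$. We may assume that $\T$ is not a point. The Fenchel--Nielsen twist vector fields span the tangent spaces of $\T$ \cite{Wolpert}. So it suffices to show that $\vartheta$ is constant along the twist flow $X\mapsto X_\tau$ about each non-peripheral simple closed curve $\alpha$ of $S$.

For $X\in\T$ and small $\varepsilon\geqslant0$, put $\ell=\ell_X(\alpha)$, $v=(1,\varepsilon)$, and
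$$A=\begin{bmatrix}e^{\ell/2}&0\\0&e^{-\ell/2}\end{bmatrix},\qquad A'=U(v)^{-1}A=\begin{bmatrix}1-\varepsilon&1\\-\varepsilon^2&1+\varepsilon\end{bmatrix}A .$$
The translation length of $A'$ is $\ell'=\ell-2\varepsilon+O(\varepsilon^2)$. Moreover, $A'=h\,\mathrm{diag}(e^{\ell'/2},e^{-\ell'/2})\,h^{-1}$, where $h\in\SL$ is smooth in $(X,\varepsilon)$ and has first column $(1,O(\varepsilon^2))$.

Cut $X$ along $\alpha$, and change the length of one boundary component to $\ell'$, keeping the other Fenchel--Nielsen coordinates. Choose frames at the two boundary components, smoothly in $(X,\varepsilon)$, in which their holonomies are diagonal and which give back $X$ when they are identified at $\varepsilon=0$. Now insert a punctured annulus with holonomies $A$, $A'$ and $U(v)$, so that the transition between the two frames is $h$. This gives a smooth family $\phi(X,\varepsilon)$ of type-preserving representations of sign $s$. By \eqref{eq_curve_push}, the representation $a^{-k}\cdot\phi(X,\varepsilon)$ has vector $A^{-k}v$ and transition
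$$A^{-k}(A')^kh=(A^{-k}hA^k)\,\mathrm{diag}\big(e^{k(\ell'-\ell)/2},e^{-k(\ell'-\ell)/2}\big).$$

For $\varepsilon=0$, these representations converge to $X$ as $k\to\infty$. Hence the family lies in $\M$, and $\Pi(\phi(X,0))=X$ by \eqref{eq_inverse}. In particular, $\vartheta(X)=\Theta(\phi(X,0))$ is locally Lipschitz.

For $\varepsilon>0$, take $k=\lfloor\ell^{-1}\log(1/\varepsilon)\rfloor$. Then $A^{-k}hA^k=\mathrm I+O(\varepsilon)$, $|A^{-k}v|^2=O(\varepsilon)$, and
$$k(\ell'-\ell)=\tau+O(\varepsilon),\qquad\text{where}\qquad\tau=-\frac2\ell\,\varepsilon\log\frac1\varepsilon .$$
So $a^{-k}\cdot\phi(X,\varepsilon)$ is within $O(\varepsilon)$ of the holonomy of $X_\tau$, for a suitable orientation of the twist flow. By \eqref{eq_inverse}, $\Pi(\phi(X,\varepsilon))=X_\tau+O(\varepsilon)$. Therefore
$$\vartheta(X_\tau)-\vartheta(X)=\Theta\big(\phi(X,\varepsilon)\big)-\Theta\big(\phi(X,0)\big)+O(\varepsilon)=O(\varepsilon)=o(|\tau|).$$
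The continuous function $\vartheta$ thus has one-sided derivative zero at every point of every twist orbit, and so it is constant along these orbits.
\end{proof}

\end{document}
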